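\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\setR}{\mathbb{R}}
\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\title{Epsilon-Nets for Polytopes in $\setR^3$ by Counting Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Consider finitely many points in $\setR^3$ and a family of translates of
one polytope, which need not be convex. Laue proved that this set system
has an epsilon-net of size $O(1/\epsilon)$, and deduced constant-factor
approximations for its hitting set and set cover problems.

We give a short proof of this theorem from first principles. Cutting
space into slabs reduces the problem to octants. For octants, a greedy
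rule yields a net of size at most $12/\epsilon$, and the analysis is one
count of pairs of points. The proof uses no planarity, no random sampling
and no earlier theorem on epsilon-nets.
\end{abstract}

\section*{Introduction}

Let $P$ be a set of $n$ points in $\setR^3$ and let $\T$ be a family of
translates of a polytope $T_0$. By a \emph{polytope} we mean any union of
finitely many closed simplices. This includes all closed bounded
polyhedra, convex or not. In the \emph{hitting set problem} one looks for
a smallest subset of $P$ that meets every member of $\T$. In the
\emph{set cover problem} one looks for a smallest subfamily of $\T$ that
covers $P$.

An \emph{epsilon-net} for $(P,\T)$ is a subset of $P$ that meets every
$T\in\T$ with $|P\cap T|\geq\epsilon n$. Haussler and Welzl~\cite{HW87}
showed that set systems of bounded VC-dimension have nets of size
$O(\frac1\epsilon\log\frac1\epsilon)$. An efficient construction without
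the logarithm gives a constant-factor approximation for hitting
set~\cite{BG95,ERS05}. Matou\v{s}ek, Seidel and Welzl~\cite{MSW90}
removed the logarithm for disks in $\setR^2$ and halfspaces in $\setR^3$,
and Clarkson and Varadarajan~\cite{CV07} for unit cubes in $\setR^3$.
Laue~\cite{L08} did so for the translates of any fixed polytope in
$\setR^3$. His proof passes from polytopes to cones, projects the points
to a lower envelope and then to the plane, and adapts the argument
of~\cite{MSW90} about corridors in a colored Delaunay triangulation.

Shorter routes have appeared since. A triangular cone is an affine image
of an octant, and the octants of a finite point set can be realized by
halfspaces after rescaling the coordinates exponentially. So any proof
for halfspaces in $\setR^3$ can replace the planar part of Laue's
argument. The simplest proofs we know of follow Pyrga and
Ray~\cite{PR08}. They take a maximal family of heavy ranges with small
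pairwise overlaps, apply the Haussler--Welzl theorem inside each of them,
and then bound the size of the family. For this last step, Pyrga and Ray
use a sparse graph on the ranges. Har-Peled, Kaplan, Sharir and
Smorodinsky~\cite{HKSS14} give several arguments, the most elementary of
which applies Euler's formula to an envelope of planes. Mustafa, Dutta
and Ghosh~\cite{MDG18} use the shallow packing lemma, and Keller and
Smorodinsky~\cite{KS25} use a Zarankiewicz-type bound. Each of these
proofs needs both a general net theorem and a separate structural bound.
Mustafa~\cite{M19} showed that optimal nets also arise from a random
sample by repeatedly adding random points of an unhit range.

We prove Laue's theorem without any of these tools. To hit all octants
with $k$ points, we repeatedly take an unhit one that is lowest in $z$,
halve it by $x$, and select the point of the left half with the least
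$y$. No later octant can meet both halves, so each round uses up about
$k^2/4$ pairs of points. But fewer than $3kn$ pairs lie in an octant with
$k$ points at all. Hence there are $O(n/k)$ rounds. For a polytope made
of $m$ simplices, of any shape, this leads to a net of size at most
$768m^2/\epsilon$.

Several ingredients have precedents. Localizing a polytope to cones is
Laue's idea~\cite{L08}; we use slabs in place of his grid. Analyzing a
greedy net by the tuples it eliminates is the method of Alon,
B\'ar\'any, F\"uredi and Kleitman~\cite{ABFK92} for weak nets. Our
selection step is a form of the result of Ashok, Rajgopal and
Govindarajan~\cite{ARG14} that one of any $k$ points in the plane lies in
about $k^2/4$ of the quadrants spanned by pairs. Keszegh and
P\'alv\"olgyi~\cite{KP12} treat the third coordinate of an octant as
time. Bounds of order $kn$ on the number of pairs in ranges of size $k$
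are known, and are usually derived from sparse Delaunay graphs by
Clarkson--Shor sampling~\cite{CS89}; see, for example,~\cite{KS25}. We
instead orient each pair by a majority of the three coordinates, in the
spirit of Schnyder~\cite{S89}. Our contribution is to combine these ideas
into a direct proof of the linear bound. We are not aware of an earlier
proof along these lines.

\section{Linear-Size Epsilon-Nets for Polytopes in $\setR^3$}

We allow $P$ to be a multiset and count points with multiplicity. No
general position is assumed. It is convenient to measure ranges by their
number of points. For a real $s>0$, a \emph{net with threshold $s$} is a
subset of the ground set that meets every range with at least $s$
elements. An epsilon-net is the case $s=\epsilon n$.

\subsection{From Polytopes to Octants}

\begin{defi}
Let $X$ be a finite set with three functions $x,y,z\colon X\to\setR$,
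called its \emph{coordinates}. An \emph{octant} of $X$ is a subset of the
form
\[
  \{v\in X : x(v)\leq\alpha,\ y(v)\leq\beta,\ z(v)\leq\gamma\},
  \qquad \alpha,\beta,\gamma\in\setR .
\]
\end{defi}

Every point of a tetrahedron is far from one of the four facets. In a
thin slab through that point and parallel to that facet, only the other
three facets matter. This gives the reduction.

\begin{lemma}\label{lem:slabs}
Suppose that for every $X$ and every $s>0$ the octants of $X$ have a net
with threshold $s$ of size at most $c|X|/s$. If $T_0$ is a union of $m$
simplices, then for every $s>0$ the system $(P,\T)$ has a net with
threshold $s$ of size at most $64cm^2n/s$.
\end{lemma}

\begin{proof}
First let $T_0$ be a tetrahedron. Let $\lambda_1,\dots,\lambda_4$ be its
barycentric coordinates, scaled so that their sum is $4$. These are
affine functions on $\setR^3$, and the translate $T=T_0+u$ is
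\[
  T=\{q : \lambda_i(q)\geq t_i \text{ for } i=1,\dots,4\},
\]
where the numbers $t_i=\lambda_i(u)-\lambda_i(0)$ sum to $0$.

For $1\leq i\leq 4$ and $j\in\setZ$ define the slab
$P_{ij}=\{p\in P:\lfloor\lambda_i(p)\rfloor=j\}$, and give it the three
coordinates $-\lambda_h$, $h\neq i$. Take a net with threshold $s/16$ for
the octants of each nonempty slab, and let $N$ be the union of these
nets. Every point lies in four slabs, so $|N|\leq 64cn/s$.

Let $|P\cap T|\geq s$. For $p\in P\cap T$ the four numbers
$\lambda_i(p)-t_i$ are nonnegative and sum to $4$, so one of them lies in
$[1,4]$. Thus $P\cap T$ is covered by the $16$ slabs $P_{ij}$ with
\[
  1\leq i\leq 4,\qquad
  \lfloor t_i\rfloor+1\leq j\leq\lfloor t_i\rfloor+4 ,
\]
and one of them contains at least $s/16$ points of $T$. Throughout this
slab we have $\lambda_i\geq j>t_i$. So $P_{ij}\cap T$ is defined by the
other three inequalities alone. It is therefore an octant of $P_{ij}$,
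and it meets $N$.

Now let $T_0$ be a union of $m$ simplices. We may assume that $\T$ is
finite, by keeping one translate for each set $P\cap T$. We may then
assume that all the simplices are tetrahedra: to a lower-dimensional one,
add vertices so close to it that none of its finitely many translates
gains a point of $P$. If a translate of $T_0$ contains at least $s$
points, one of its tetrahedra contains at least $s/m$. So the union of
$m$ nets with threshold $s/m$, one for each tetrahedron of $T_0$, is a
net of the required size.
\end{proof}

\subsection{Linear-Size Epsilon-Nets for Octants}

Fix $X$ and $s>0$, and put $k=\lceil s\rceil$. We construct a net with
threshold $s$ of size at most $12|X|/s$. If $k=1$ then $X$ itself will
do, so let $k\geq2$.

Sort $X$ by each coordinate, breaking ties arbitrarily, and replace the
coordinate by the rank. Every octant remains an octant, so we may assume
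that $x$, $y$ and $z$ are injective. Deleting from an octant its element
of largest $z$ then leaves an octant. It therefore suffices to hit the
octants with exactly $k$ elements, which we call \emph{$k$-octants}.

\begin{lemma}\label{lem:pairs}
At most $3(k-1)|X|$ two-element subsets of $X$ are contained in some
$k$-octant.
\end{lemma}

\begin{proof}
In any pair, one element $a$ exceeds the other element $b$ in at least
two of the three coordinates. There are $3|X|$ ways to choose $a$ and two
coordinates. Fix such a choice, say with coordinates $x$ and $y$. Then
$b$ belongs to
\[
  D=\{v\in X : x(v)<x(a),\ y(v)<y(a)\}.
\]
An octant containing $a$ and $b$ contains, besides $a$, every $v\in D$
with $z(v)\leq z(b)$. If it has only $k$ elements, then $b$ is among the
first $k-1$ elements of $D$ in increasing order of $z$.
\end{proof}

The \emph{height} of a $k$-octant is the largest $z$-coordinate of its
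elements. Start with $N=\emptyset$, and repeat the following round as
long as some $k$-octant is disjoint from $N$.
\begin{enumerate}
\item Among the $k$-octants disjoint from $N$, choose one of least height
  and call it $Q$.
\item Let $L$ consist of the $\lfloor k/2\rfloor$ elements of $Q$ with
  the smallest $x$-coordinates, and let $R=Q\setminus L$.
\item Add to $N$ the element $p$ of $L$ with the smallest $y$-coordinate.
\end{enumerate}
Each round adds a new element, so the process stops. At that point $N$
meets every $k$-octant.

\begin{lemma}\label{lem:greedy}
The final set $N$ has at most $12|X|/(k+1)$ elements.
\end{lemma}

\begin{proof}
Charge each round to its pairs $\{\ell,r\}$ with $\ell\in L$ and
$r\in R$. There are
$\lfloor k/2\rfloor\lceil k/2\rceil\geq(k^2-1)/4$ of them, and they all
lie in the $k$-octant $Q$.

No pair is charged twice. Indeed, suppose that an octant $Q'$ chosen in a
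later round contains $\ell$ and $r$. Since $N$ only grows, $Q'$ was
already a candidate when $Q$ was chosen, so its height is at least that
of $Q$. Hence the element $q$ of $Q'$ with the largest $z$-coordinate has
$z(q)\geq z(p)$. We now have
\[
  x(p)\leq x(r),\qquad y(p)\leq y(\ell),\qquad z(p)\leq z(q),
\]
with $r,\ell,q\in Q'$. This forces $p\in Q'$, although $p$ was in $N$
when $Q'$ was chosen, a contradiction.

Lemma~\ref{lem:pairs} now gives $|N|\,(k^2-1)/4\leq 3(k-1)|X|$.
\end{proof}

Since $k+1>s$, we have proved the bound for octants.

\begin{theorem}\label{thm:octants}
For every finite set $X$ with three coordinates and every $s>0$, the
octants of $X$ have a net with threshold $s$ of size at most $12|X|/s$.
\end{theorem}

Lemma~\ref{lem:slabs}, with $c=12$ and $s=\epsilon n$, turns this into
the main theorem of~\cite{L08}, with an explicit constant.

\begin{theorem}\label{thm:main}
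Let $T_0\subseteq\setR^3$ be a polytope that is a union of $m$ simplices,
let $\T$ be any family of translates of $T_0$, and let $P$ be a nonempty
finite set or multiset of points in $\setR^3$. For every $\epsilon>0$,
the system $(P,\T)$ has an epsilon-net of size at most
$768m^2/\epsilon$.
\end{theorem}

\section{From Nets to Hitting Sets}

For completeness we derive the two algorithmic results of~\cite{L08}.
From now on $T_0$ is fixed and $\T$ is a nonempty finite family given as
input. The net of Theorem~\ref{thm:main} can then be computed
deterministically in polynomial time. There are at most $4mn$ nonempty
slabs. A slab $X$ has at most $|X|^3$ nonempty octants and needs at most
$|X|$ rounds.

The rounding step is standard~\cite{ERS05,CV07}. Assume that a hitting
set exists, and solve the linear program
\[
  \tau=\min\Bigl\{\sum_{p\in P}w(p)\ :\ w\geq0,\quad
  \sum_{p\in P\cap T}w(p)\geq1\ \text{ for all } T\in\T\Bigr\}.
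\]
Then $1\leq\tau\leq n$, and every hitting set has at least $\tau$ points.
For an optimal $w$, let the multiset $P'$ consist of
$\lceil n\,w(p)\rceil$ copies of each $p\in P$. We have
$|P'|\leq n\tau+n\leq2n\tau\leq 2n^2$, and every $T\in\T$ contains at
least $n$ elements of $P'$. So an epsilon-net for $(P',\T)$ with
$\epsilon=1/(2\tau)$ meets every member of $\T$.
Theorem~\ref{thm:main} provides one of size at most $1536m^2\tau$.

\begin{theorem}\label{thm:hitting}
For translates of a fixed union of $m$ simplices in $\setR^3$, the
hitting set problem can be approximated within a factor of $1536m^2$ in
deterministic polynomial time.
\end{theorem}

\section{From Hitting Sets to Set Covers}

We use Laue's duality~\cite{L08}. Write $\T=\{T_0+u:u\in U\}$. Since
\[
  p\in T_0+u \iff u\in(-T_0)+p ,
\]
the translates indexed by $U'\subseteq U$ cover $P$ exactly when $U'$
meets every polytope $(-T_0)+p$ with $p\in P$. The reflected polytope
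$-T_0$ is again a union of $m$ simplices, so Theorem~\ref{thm:hitting}
applies.

\begin{theorem}
For translates of a fixed union of $m$ simplices in $\setR^3$, the set
cover problem can be approximated within a factor of $1536m^2$ in
deterministic polynomial time.
\end{theorem}

\section{Conclusions and Open Questions}

The linear bound for polytopes in $\setR^3$ comes down to the fact that,
of any two points, one is at least as large as the other in all
coordinates but one. This fails in $\setR^4$, where a pair can split the
coordinates two against two. The conclusion fails there as well: Pach and
Tardos~\cite{PT13} showed that orthants in $\setR^4$ can require nets of
size $\Omega(\frac1\epsilon\log\frac1\epsilon)$.

We have not optimized the constants. It would be interesting to know the
best constant for octants and the true dependence on $m$. Because our
bound grows with $m$, it does not answer the question about unit balls
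raised in~\cite{L08}.

\begin{thebibliography}{99}

\bibitem{ABFK92}
N.~Alon, I.~B\'ar\'any, Z.~F\"uredi, and D.~J. Kleitman.
Point selections and weak $\epsilon$-nets for convex hulls.
\emph{Combin. Probab. Comput.}, 1(3):189--200, 1992.

\bibitem{ARG14}
P.~Ashok, N.~Rajgopal, and S.~Govindarajan.
Selection lemmas for various geometric objects.
arXiv:1401.0443, 2014.

\bibitem{BG95}
H.~Br\"onnimann and M.~T. Goodrich.
Almost optimal set covers in finite VC-dimension.
\emph{Discrete Comput. Geom.}, 14:463--479, 1995.

\bibitem{CS89}
K.~L. Clarkson and P.~W. Shor.
Applications of random sampling in computational geometry, II.
\emph{Discrete Comput. Geom.}, 4:387--421, 1989.

\bibitem{CV07}
K.~L. Clarkson and K.~Varadarajan.
Improved approximation algorithms for geometric set cover.
\emph{Discrete Comput. Geom.}, 37:43--58, 2007.

\bibitem{ERS05}
G.~Even, D.~Rawitz, and S.~Shahar.
Hitting sets when the VC-dimension is small.
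\emph{Inf. Process. Lett.}, 95(2):358--362, 2005.

\bibitem{HKSS14}
S.~Har-Peled, H.~Kaplan, M.~Sharir, and S.~Smorodinsky.
Epsilon-nets for halfspaces revisited.
arXiv:1410.3154, 2014.

\bibitem{HW87}
D.~Haussler and E.~Welzl.
$\epsilon$-nets and simplex range queries.
\emph{Discrete Comput. Geom.}, 2:127--151, 1987.

\bibitem{KS25}
C.~Keller and S.~Smorodinsky.
New sufficient conditions for linear-sized epsilon-nets and
$(p,2)$-theorems.
arXiv:2507.07269, 2025.

\bibitem{KP12}
B.~Keszegh and D.~P\'alv\"olgyi.
Octants are cover-decomposable.
\emph{Discrete Comput. Geom.}, 47:598--609, 2012.

\bibitem{L08}
S.~Laue.
Geometric set cover and hitting sets for polytopes in $\setR^3$.
In \emph{STACS 2008}, pages 479--490. arXiv:0802.2861.

\bibitem{MSW90}
J.~Matou\v{s}ek, R.~Seidel, and E.~Welzl.
How to net a lot with little: small $\epsilon$-nets for disks and
halfspaces.
In \emph{SoCG 1990}, pages 16--22.

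\bibitem{M19}
N.~H. Mustafa.
Computing optimal epsilon-nets is as easy as finding an unhit set.
In \emph{ICALP 2019}, article 87.

\bibitem{MDG18}
N.~H. Mustafa, K.~Dutta, and A.~Ghosh.
A simple proof of optimal epsilon nets.
\emph{Combinatorica}, 38:1269--1277, 2018.

\bibitem{PT13}
J.~Pach and G.~Tardos.
Tight lower bounds for the size of epsilon-nets.
\emph{J. Amer. Math. Soc.}, 26(3):645--658, 2013.

\bibitem{PR08}
E.~Pyrga and S.~Ray.
New existence proofs for $\epsilon$-nets.
In \emph{SoCG 2008}, pages 199--207.

\bibitem{S89}
W.~Schnyder.
Planar graphs and poset dimension.
\emph{Order}, 5:323--343, 1989.

\end{thebibliography}

\end{document}
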